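\documentclass[pra,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Large-$N$ laws for the work fluctuations and the Loschmidt echo of trapped Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how the response of a Fermi gas to a sudden change of its trap depends on the particle number $N$. For $d$-dimensional potentials $|{\bf x}|^p$ with $p\ge2$, we prove that the average work is of order $N^{1+2\theta/d}$ and its variance of order $N^{1+(4\theta-1)/d}$, where $\theta=p/(p+2)$. This holds for the exact ground states of gases with short-ranged repulsion, and of the Gaudin-Yang model with either sign of the coupling. With interactions, the upper bound on the variance holds in mean square over the trap size. For free fermions released from hard walls, we obtain the large-$N$ limit of the Loschmidt echo in closed form, as a function of $\tau=E_Ft/N$. It has a dynamical transition at $\tau=1$, with exponent $5/2$. At fixed time, minus the logarithm of the echo grows as $\frac12N^2\ln N$, and we determine it up to terms vanishing with $N$. These results correct both the variance exponent and the $N\ln N$ law proposed earlier.
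\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Cold-atom experiments can confine a Fermi gas in traps of adjustable shape, change the trap abruptly, and follow the ensuing coherent evolution~\cite{BDZ}. Two global quantities characterize such a quench. One is the work done on the gas~\cite{CHT}. The other is the Loschmidt echo, i.e., the overlap of the evolved and initial states, whose singularities in time define dynamical quantum phase transitions~\cite{HPK}.

Their dependence on the particle number $N$ was investigated by Vicari~\cite{V19}. For free fermions in a potential $|{\bf x}|^p$ he found an average work $\sim N^{1+2\theta/d}$, with $\theta=p/(p+2)$. Three further statements of Ref.~\cite{V19} rest on extrapolations, limiting cases or numerical fits: that the work variance has this same exponent for all $p$; that short-ranged interactions leave the exponents unchanged; and that minus the logarithm of the echo grows as $N\ln N$ after hard walls are dropped.

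Related results have been obtained for free fermions. Deleporte and Lambert bounded the variance of smooth one-body observables from above, conjectured a matching lower bound for $d\ge2$~\cite{DL1}, and found its limit for $d=1$~\cite{DL2}. Krapivsky, Luck and Mallick computed the echo after release from a box for $t\to\infty$ at fixed $N$, leaving finite times open~\cite{KLM}. Dynamical transitions were found for lattice fermions released from a block of occupied sites, by saddle-point analyses of a complex Coulomb gas~\cite{PST,Bezzaz}.

In this paper we address the three statements above. We prove that the work exponents are indeed stable under interactions, in the sense specified in Sec.~\ref{wlaws}, and that the variance exponent is $1+(4\theta-1)/d$. We then solve the hard-wall problem at large $N$, both on the time scale of the ballistic expansion and at fixed time. All results are analytic.

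The paper is organized as follows. Sec.~\ref{setting} defines the models. Sec.~\ref{work} is devoted to the work, and Sec.~\ref{echo} to the Loschmidt echo. We conclude in Sec.~\ref{conclu}. Three appendices complete the proofs.

\section{General setting}
\label{setting}

We work in the continuum, which describes the trap-size scaling limit of dilute lattice gases~\cite{ACV}, and set $\hbar=m=1$. The $N\ge2$ fermions are either spinless, or have two components with fixed populations. The Hamiltonian is
\begin{equation}
H(\kappa)=T+U+\kappa X,\qquad T=\frac12\sum_i{\bf p}_i^2,\qquad X=\frac1p\sum_i|{\bf x}_i|^p,
\end{equation}
where $p\ge2$ and $\kappa=\ell^{-p}$ is set by the trap size $\ell$. A choice of the length unit brings the initial value of $\kappa$ into the interval $[1,2]$. The scales of the Fermi momentum, the cloud radius and the Fermi energy are then
\begin{equation}
k_F=N^{\theta/d},\qquad L=N^{(1-\theta)/d},\qquad \varepsilon=k_F^2=L^p=N^{2\theta/d}.
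\end{equation}

We consider two classes of interactions.

(a) Short-ranged repulsion in any dimension,
\begin{equation}
U=\sum_{i<j}v(|{\bf x}_i-{\bf x}_j|),\qquad v(r)=r_0^{-2}\,w(r/r_0),\qquad k_Fr_0\le1 .
\end{equation}
Here $w\ge0$ is a fixed $C^2$ function vanishing for $r\ge1$, with $w(0)>0$. We also allow $w\equiv0$, which is the free gas. The gas need not be weakly coupled, since $r_0$ may be comparable to the interparticle distance.

(b) The Gaudin-Yang model~\cite{GY}, which is the continuum limit of the Hubbard chain,
\begin{equation}
d=1,\qquad U=g\sum_{i,j}\delta(x_i^\uparrow-x_j^\downarrow),\qquad g\ge-g_0,
\end{equation}
where $g_0\ge0$ is arbitrary but fixed.

The parameters $r_0$ and $g$ may depend on $N$, but not on $\kappa$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d$, $p$, $w$ and $g_0$. We write $E(\kappa)$ for the ground-state energy and $\Psi$ for any normalized ground state. Expectation values in $\Psi$ are denoted by a bar or by brackets.

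\section{Quantum work for changes of the trap size}
\label{work}

\subsection{Large-$N$ power laws}
\label{wlaws}

Let $\kappa$ jump to $\kappa_1$. The work $W$ is the difference of the energies measured after and before the quench~\cite{CHT}. Since $[H(\kappa_1)-E]\Psi=(\kappa_1-\kappa)X\Psi$,
\begin{equation}
\langle W\rangle=(\kappa_1-\kappa)\,\bar X,\qquad
\langle W^2\rangle_c=(\kappa_1-\kappa)^2\,\Sigma^2,\qquad
\Sigma^2\equiv\langle(X-\bar X)^2\rangle .
\end{equation}

{\em For both classes of interactions, every $N$, every $\kappa\in[1,2]$ and every ground state,}
\begin{eqnarray}
&&c\,N^{1+2\theta/d}\le\bar X\le C\,N^{1+2\theta/d},\label{mean}\\
&&\Sigma^2\ge c\,N^\beta,\qquad \beta=1+\frac{4\theta-1}{d}.\label{lower}
\end{eqnarray}
{\em Moreover,}
\begin{equation}
\int_1^2d\kappa\;\Sigma^4\le C\,N^{2\beta}.\label{upper}
\end{equation}
{\em For the free gas, $\Sigma^2\le CN^\beta$ for every $\kappa$.}

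Thus $\Sigma^2/N^\beta$ lies between $c$ and any given number $D$, except on a set of $\kappa$ of length at most $C/D^2$. The exponent $\beta$ exceeds the value $1+2\theta/d$ suggested in Ref.~\cite{V19} by $(2\theta-1)/d$. They agree only for harmonic traps, the case from which that value was extrapolated. For free fermions, $N^\beta=\varepsilon^2N^{1-1/d}$ is the order expected from Refs.~\cite{DL1,DL2}. Those works use the determinantal structure of the free gas, which interactions destroy.

\subsection{Average work and other ground-state averages}

Consider the dilated state $\Psi_s({\bf x})=e^{sNd/2}\Psi(e^s{\bf x})$, and the nonnegative operator $A=H(\kappa)-E$. The function $\langle\Psi_s|A|\Psi_s\rangle$ is $C^2$ and has a minimum at $s=0$, where it vanishes. Hence it equals ${\cal K}s^2+o(s^2)$, with
\begin{equation}
{\cal K}=2\bar T+\frac{p^2}{2}\kappa\bar X+\frac12\Big\langle\sum_{i<j}(r\partial_r)^2v(|{\bf x}_i-{\bf x}_j|)\Big\rangle .
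\end{equation}
In case (b) the last term is $\bar U/2$. In App.~\ref{apriori} we prove that, for any fixed $m>0$,
\begin{equation}
\bar T,\ |\bar U|,\ \bar X,\ {\cal K}\le CN\varepsilon,\qquad
\bar X\ge cN\varepsilon,\qquad
\Big\langle\sum_i|{\bf x}_i|^{2m}\Big\rangle\le C_mNL^{2m}.
\label{apr}
\end{equation}
This contains Eq.~(\ref{mean}). It also ensures that the vectors used below have finite norm, and that $X\Psi$ and $Y\Psi$ have finite energy, where $Y=\frac12\sum_i{\bf x}_i^2$.

\subsection{Work fluctuations}

We use moment inequalities of the kind familiar from the theory of collective modes~\cite{BLM,PS}. For a real function $\chi$ of the positions, the eigenvalue equation gives
\begin{equation}
\langle\chi\Psi|A|\chi\Psi\rangle=\tfrac12\langle|\nabla\chi|^2\rangle ,
\label{gsr}
\end{equation}
whatever the interaction.

For the lower bound, let $\xi=\partial_s\Psi_s|_{s=0}=(\sum_i{\bf x}_i\cdot\nabla_i+Nd/2)\Psi$. Since $A^{1/2}\Psi=0$, the vectors $A^{1/2}(\Psi_s-\Psi)/s$ have squared norm tending to ${\cal K}$. Therefore $\|A^{1/2}\xi\|^2\le{\cal K}$. The commutator of $T$ and $Y$ gives $AY\Psi=-\xi$, while Eq.~(\ref{gsr}) gives $\|A^{1/2}Y\Psi\|^2=\bar Y$. By the Schwarz inequality,
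\begin{equation}
\|\xi\|^2=-\langle A^{1/2}Y\Psi|A^{1/2}\xi\rangle\le(\bar Y{\cal K})^{1/2}.
\end{equation}
The average of $X$ in $\Psi_s$ is $e^{-ps}\bar X$, so that ${\rm Re}\,\langle(X-\bar X)\Psi|\xi\rangle=-p\bar X/2$. A second Schwarz inequality yields
\begin{equation}
\Sigma^2\ge\frac{p^2\bar X^2}{4(\bar Y{\cal K})^{1/2}} .
\label{lb}
\end{equation}
By Eq.~(\ref{apr}) the right-hand side is at least $cNL^{3p/2-1}=cN^\beta$. This proves Eq.~(\ref{lower}).

For the upper bound, we use $\Psi-\delta\,y\,(X-\bar X)\Psi$, with real $y$, as a trial state for $H(\kappa+\delta)$. This gives
\begin{equation}
E(\kappa+\delta)\le E+\delta\bar X+\delta^2(y^2m_1-2y\Sigma^2)+O(\delta^3),\qquad
m_1=\frac12\Big\langle\sum_i|{\bf x}_i|^{2p-2}\Big\rangle .
\end{equation}
The function $E(\kappa)$ is concave, so it has a second-order Taylor expansion at almost every $\kappa$. At any such point $E'=\bar X$, and the choice $y=\Sigma^2/m_1$ leads to
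\begin{equation}
\Sigma^4\le-\tfrac12\,m_1E''(\kappa).
\label{ub}
\end{equation}
Concavity also implies
\begin{equation}
-\int_1^2d\kappa\,E''\le E'(1^+)-E'(2^-)\le CN\varepsilon .
\label{conc}
\end{equation}
Since $m_1\le CNL^{2p-2}$, we obtain Eq.~(\ref{upper}). For the free gas $E\propto\kappa^{1-\theta}$ exactly, so Eq.~(\ref{ub}) gives $\Sigma^2\le CN^\beta$ at every $\kappa$.

\subsection{Amplitudes for the Gaudin-Yang model in harmonic traps}

The two bounds become sharp for $p=2$. Take $N_\uparrow=N_\downarrow=N/2$ and any fixed real $g$, on which the error terms may now depend. Then
\begin{equation}
\bar X=\frac{N^2}{8\sqrt\kappa}+O(N^{3/2}),\qquad
\Sigma^2=\frac{N^2}{16\kappa}\,[1+\eta_N(\kappa)],\qquad
\int_1^2d\kappa\,|\eta_N|=O(N^{-1/2}).
\label{gyamp}
\end{equation}
The leading terms are those of the free two-component gas.

To see this, we apply Eq.~(\ref{deltab}) of App.~\ref{apriori} with $\epsilon=N^{-1/2}$. It gives $\bar U=O(N^{3/2})$ and $E=\frac14\sqrt\kappa N^2+O(N^{3/2})$. Stationarity under dilations gives $E=2\kappa\bar X+\bar U/2$, and thus the first relation. Here $\bar Y=m_1=\bar X$ and ${\cal K}=2E-3\bar U/2$. Hence Eq.~(\ref{lb}) implies $\eta_N\ge-O(N^{-1/2})$ at every $\kappa$. Dividing Eq.~(\ref{ub}) by $\bar X$ and using the first inequality of Eq.~(\ref{conc}), we find
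\begin{equation}
\int_1^2d\kappa\,\kappa^{-3/2}\,(2\eta_N+\eta_N^2)\le O(N^{-1/2}).
\end{equation}
These two bounds prove the last relation in Eq.~(\ref{gyamp}).

\section{Loschmidt echo after the drop of hard walls}
\label{echo}

\subsection{Large-$N$ behavior of the echo function}

We now consider $N$ free spinless fermions in the ground state of the box $|x|<\pi/2$. The occupied levels are $k^2/2$ with $k=1,\dots,N$, so that $E_F=N^2/2$. For a box $|x|<\ell_0$, replace $t$ by $\pi^2t/(4\ell_0^2)$. The walls are removed at $t=0$. As in Ref.~\cite{V19}, we define the echo function $Q$ by
\begin{equation}
{\cal A}_N(t)=\langle\Psi|e^{-itT}|\Psi\rangle,\qquad Q(t,N)=-\ln|{\cal A}_N(t)|\ge0 .
\end{equation}
The scaling variable is $\tau=E_Ft/N=Nt/2$. For ${\rm Re}\,\sigma>0$, and by continuity on the imaginary axis, we set
\begin{equation}
u=\frac{\sigma}{1+\sqrt{1+\sigma^2}},\qquad
F(\sigma)=\frac{\sigma}{24}(8-9u+u^3)-\frac12\ln(1-u^2),\qquad
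f(\tau)={\rm Re}\,F(i\tau).
\label{Fdef}
\end{equation}
For $\sigma=i\tau$, $u$ is imaginary when $\tau\le1$, and $u=e^{i\alpha}$ with $\sin\alpha=1/\tau$ when $\tau\ge1$. Therefore
\begin{equation}
f(\tau)=\begin{cases}
\dfrac{|u|^2(9+|u|^2)}{12(1+|u|^2)}-\dfrac12\ln(1+|u|^2),\qquad |u|=\dfrac{\tau}{1+\sqrt{1-\tau^2}},&\quad\tau\le1,\\[3ex]
\dfrac12\ln\dfrac\tau2+\dfrac14+\dfrac1{6\tau^2},&\quad\tau\ge1.
\end{cases}
\label{fexpl}
\end{equation}

{\em The function $f$ is the large-$N$ limit of $Q/N^2$. More precisely,}
\begin{eqnarray}
&&\liminf_{N\to\infty}\,N^{-2}Q(2\tau/N,N)\ge f(\tau)\qquad\mbox{for every }\tau>0,\ \tau\ne1,\label{liminf}\\
&&\lim_{N\to\infty}\int_0^\infty\frac{d\tau}{\tau^2}\,\big|N^{-2}Q(2\tau/N,N)-f(\tau)\big|=0.\label{L1}
\end{eqnarray}
{\em Moreover, for any $t_0>0$ and uniformly in $t\ge t_0$,}
\begin{equation}
Q(t,N)=\frac{N^2}{2}\ln\frac{Nt}{4}+\frac{N^2}{4}+(1-\ln2)N+\frac14\ln N+\frac16-\ln2-3\zeta'(-1)+\frac{2}{3t^2}+o(1).
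\label{fixedt}
\end{equation}

For small $\tau$ one has $f\approx\tau^2/16$. Differentiating Eq.~(\ref{fexpl}) twice,
\begin{equation}
f''(\tau)=\frac{1}{\tau^4}\Big[1-\frac{\tau^2}{2}-\sqrt{\max(1-\tau^2,0)}\Big].
\end{equation}
Thus $f$ acquires a singular term $-\frac{4\sqrt2}{15}(1-\tau)^{5/2}$ just below $\tau=1$. This is a dynamical quantum phase transition at $t_c=N/E_F$, which is $2/\pi$ times the time needed to cross the box at the Fermi velocity. There is no such transition for harmonic traps~\cite{V19,KLM}. The lattice transition of Ref.~\cite{Bezzaz} has instead a logarithmic singularity.

Eq.~(\ref{fixedt}) excludes the law $Q\sim N\ln N$ inferred numerically in Ref.~\cite{V19}. It also shows that the one-particle overlap matrix has a singular value of size at most $e^{-Q/N}=e^{-(1/2+o(1))N\ln N}$. Computing its determinant therefore requires a precision that grows with $N$.

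\subsection{Coulomb-gas representation}

Parity splits the determinant of one-particle overlaps as ${\cal A}_N=B_NB_{N-1}$. The factor $B_M$ involves the $n=\lceil M/2\rceil$ levels $k=M,M-2,\dots$. We set $\nu=0$ for odd $M$ and $\nu=1$ for even $M$. Up to constant phases, the momentum wave functions are
\begin{equation}
\frac{2k}{\pi}\,\frac{\cos(\pi q/2)}{k^2-q^2}\quad(k\ {\rm odd}),\qquad
\frac{2k}{\pi}\,\frac{\sin(\pi q/2)}{k^2-q^2}\quad(k\ {\rm even}).
\end{equation}
Their Slater determinant is a Cauchy determinant. Using the product formulas for sine and cosine, we obtain
\begin{eqnarray}
&&B_M(t)=c_M\int_{[0,\infty)^n}\Delta(q^2)^2\prod_{j=1}^nq_j^{2\nu}\,\Pi_M(q_j)^2\,e^{-itq_j^2/2}\,dq_j,\label{BM}\\
&&\Pi_M(q)=\prod_{j\ge1}\Big[1-\frac{q^2}{(M+2j)^2}\Big]=\frac{\Gamma(1+\frac M2)^2}{\Gamma(1+\frac{M+q}2)\,\Gamma(1+\frac{M-q}2)},\nonumber\\
&&c_M=\frac{2^n}{n!}\Big(\frac2\pi\Big)^{2n(1-\nu)}\Delta(k^2)^2\prod_kk^{2-4n},\nonumber
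\end{eqnarray}
where $\Delta$ is the Vandermonde determinant. The integrals $\int_0^1\!\int_0^1\ln|a^2-a'^2|\,da\,da'=2\ln2-3$ and $\int_0^1\ln a\,da=-1$ give
\begin{equation}
\ln c_M=n^2(1+2\ln2-2\ln M)+o(n^2).
\label{cM}
\end{equation}

We put $q=Mz$, and let ${\cal D}$ be the quadrant ${\rm Re}\,z>0$, ${\rm Im}\,z<0$. Stirling's formula and the reflection formula imply $|1/\Gamma(1+y)|\le C|e^yy^{-y}|$ for $|\arg y|\le\pi$. Hence, on the closure of ${\cal D}$ and for $t=2\tau/M$,
\begin{equation}
\big|\Pi_M(q)^2e^{-itq^2/2}\big|\le CM^2e^{-M\,{\rm Re}V(z)},\qquad
V(z)=(1+z)\ln(1+z)+(1-z)\ln(1-z)+i\tau z^2 .
\label{Vdef}
\end{equation}
For large $|z|$ with $-\pi/4\le\arg z\le0$ we have ${\rm Re}V\ge2\ln|z|$. There the integrand of Eq.~(\ref{BM}) is $O(|z|^{-2})$ in each variable, and it is entire. We may therefore move all integrations to any contour ${\cal C}$ in the closed quadrant that starts at $0$ and eventually follows the ray $\arg z=-\pi/4$.

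\subsection{Lower bound on the echo function}

We bound the integral along ${\cal C}$ by that of its modulus, and use the following result of potential theory (Ref.~\cite{ST}, Theorems I.1.3 and III.1.3). Let ${\cal S}$ be a closed set of positive capacity, and ${\cal V}$ a continuous real function on it with ${\cal V}(x)-\ln|x|\to\infty$ at infinity. Then
\begin{equation}
\lim_{n\to\infty}\frac1{n^2}\ln\sup_{x_j\in{\cal S}}|\Delta(x)|^2e^{-2(n-1)\sum_j{\cal V}(x_j)}
=-\min_{\mu}\Big[2\!\int\!{\cal V}\,d\mu-\!\iint\!\ln|x-x'|\,d\mu\,d\mu\Big].
\end{equation}
The minimum is over probability measures on ${\cal S}$, and the minimizer has compact support.

We take $x=z^2$ and ${\cal V}={\rm Re}V$. The weight left over in Eq.~(\ref{BM}) is $|z|^{2\nu}e^{-(1+\nu){\rm Re}V}$ per variable, which is integrable on ${\cal C}$. Including Eq.~(\ref{cM}), we obtain
\begin{eqnarray}
&&\liminf_{M\to\infty}\Big[-\frac2{M^2}\ln|B_M(2\tau/M)|\Big]\ge\min_\mu I(\mu)-\frac12-\ln2,\label{Bbound}\\
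&&I(\mu)=\int{\rm Re}V\,d\mu-\iint\ln|z-z'|\,d\mu\,d\mu,\nonumber
\end{eqnarray}
where $\mu$ now runs over even probability measures on ${\cal C}\cup-{\cal C}$.

Eq.~(\ref{Bbound}) remains true when the argument of $B_M$ is $2\tau_M/M$ with $\tau_M\to\tau$. Indeed, it suffices to replace ${\rm Re}V$ by ${\rm Re}V-\delta|z|^2$ and let $\delta\to0$. The minimum is concave in $\delta$ and finite near $\delta=0$, hence continuous there.

In App.~\ref{contour} we construct, for each $\tau\ne1$, a contour such that
\begin{equation}
\min_\mu I(\mu)\ge f(\tau)+\tfrac12+\ln2 .
\label{Imin}
\end{equation}
Adding the sectors $M=N$ and $M=N-1$ proves Eq.~(\ref{liminf}).

\subsection{Convergence from the average energy}

Taking moduli might overestimate an oscillating integral by a factor exponential in $N^2$. An inequality involving the average energy shows that it does not. It is a form of the Paley-Wiener condition on decay laws~\cite{Khalfin,FL}.

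Since $T\ge0$, the function ${\cal A}_N(-is)=\langle e^{-sT}\rangle$ is bounded and analytic for ${\rm Re}\,s>0$. The logarithm of its modulus thus lies below the Poisson integral of its boundary values. Combining this with Jensen's inequality, for $s>0$ we have
\begin{equation}
-s\bar T\le\ln\langle e^{-sT}\rangle\le-\frac2\pi\int_0^\infty dt\,\frac{s\,Q(t,N)}{s^2+t^2}.
\end{equation}
We divide by $s$ and let $s\to0$. With $\bar T=N(N+1)(2N+1)/12$ and $f_N(\tau)=N^{-2}Q(2\tau/N,N)$, this gives
\begin{equation}
\int_0^\infty\frac{d\tau}{\tau^2}\,f_N(\tau)\le\frac{\pi\bar T}{N^3}=\frac\pi6+O(N^{-1}).
\label{sumQ}
\end{equation}

The function $F$ is analytic for ${\rm Re}\,\sigma>0$, continuous up to the boundary, and grows only logarithmically. Hence ${\rm Re}\,F$ equals the Poisson integral of $f$. Since $F(\sigma)=\sigma/3+O(\sigma^2)$, the same limit gives
\begin{equation}
\int_0^\infty\frac{d\tau}{\tau^2}\,f(\tau)=\frac\pi6 .
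\label{sumf}
\end{equation}

Now write $|f_N-f|=(f_N-f)+2\max(f-f_N,0)$, and integrate with $d\tau/\tau^2$. The first term contributes at most $O(N^{-1})$, by Eqs.~(\ref{sumQ}) and (\ref{sumf}). The second is bounded by $2|f|$ and tends to zero almost everywhere, by Eq.~(\ref{liminf}). Dominated convergence proves Eq.~(\ref{L1}).

\subsection{The echo at fixed time}

Let $\zeta_m=\sum_{j\ge1}(M+2j)^{-2m}$, so that $\zeta_1\approx1/(2M)$ and $\zeta_2\approx1/(6M^3)$. We write
\begin{equation}
\Pi_M(\sqrt x)^2=e^{-2\zeta_1x}\,r(x),\qquad \lambda=\frac{it}{2}+2\zeta_1,
\end{equation}
and rotate the contours in Eq.~(\ref{BM}) to $q^2=y/\lambda$ with $y>0$. This gives the exact formula
\begin{equation}
B_M(t)=c'_M\,\lambda^{-M(M+1)/4}\,\Big\langle\prod_{j=1}^nr(y_j/\lambda)\Big\rangle_{\rm L},
\label{lag}
\end{equation}
where $c'_M>0$ does not depend on $t$. The average is over the Laguerre ensemble, with density proportional to $\Delta(y)^2\prod_jy_j^{\nu-1/2}e^{-y_j}$. We show in App.~\ref{laguerre} that it tends to $1$ for $t\to\infty$ at fixed large $M$. We also show that it equals $e^{1/(6t^2)}+o(1)$ for $M\to\infty$, uniformly in $t\ge t_0$.

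The product $c'_Nc'_{N-1}$ is then fixed by the long-time result of Ref.~\cite{KLM}, Eqs.~(2.54) and (2.55). For $t\to\infty$ at fixed $N$, it reads
\begin{equation}
|{\cal A}_N(t)|^2\approx K_N\,t^{-N^2},\qquad
K_N=\frac{2^{2N^2}\,G(N+1)^6}{(2\pi)^N\,N!^{4(N-1)}\,\Gamma(\frac N2+1)^4},
\end{equation}
where $G$ is the Barnes function. Relative to this law, the prefactor in Eq.~(\ref{lag}) adds to $Q$ the amount $\frac18M(M+1)\ln(1+16\zeta_1^2/t^2)=1/(2t^2)+o(1)$ per sector. The average subtracts $1/(6t^2)$. Therefore
\begin{equation}
Q(t,N)=\frac{N^2}{2}\ln t-\frac12\ln K_N+\frac2{3t^2}+o(1).
\end{equation}
The standard expansions of $\ln\Gamma$ and $\ln G$ turn this into Eq.~(\ref{fixedt}).

This derivation does not use App.~\ref{contour}, so it provides a check. The first two terms of Eq.~(\ref{fixedt}), together with $2/(3t^2)$, add up exactly to $N^2f(Nt/2)$.

\subsection{Higher dimensions}

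Consider a cube of side $\pi$, with the states ${\bf k}\in\{1,2,\dots\}^d$, $|{\bf k}|\le k_F$, occupied. Here $k_F\propto N^{1/d}$. The overlap matrix is the restriction to the Fermi sea of ${\sf a}^{\otimes d}$, where ${\sf a}$ is the one-dimensional overlap matrix.

We use a device familiar from multivariate interpolation. Write ${\sf a}={\sf LDU}$, with unit triangular ${\sf L},{\sf U}$ and diagonal ${\sf D}$, so that ${\sf D}_k={\cal A}_k/{\cal A}_{k-1}$. Lowering any component of an occupied ${\bf k}$ gives an occupied state. The restriction therefore preserves the factorization, and the determinant is $\prod_{\bf k}\prod_{i=1}^d{\sf D}_{k_i}$. This product telescopes along each lattice line, giving
\begin{equation}
Q^{(d)}(t)=d\sum_{|{\bf k}_\perp|<k_F}Q\Big(t,\Big\lfloor\sqrt{k_F^2-{\bf k}_\perp^2}\Big\rfloor\Big),
\end{equation}
where ${\bf k}_\perp\in\{1,2,\dots\}^{d-1}$ and $Q(t,0)=0$. The identity extends by continuity to the times where some ${\cal A}_k$ vanishes.

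Applying Eq.~(\ref{L1}) to each term, with $\tau=k_Ft/2$, we find in the same norm
\begin{equation}
k_F^{-d-1}Q^{(d)}\to\frac{d}{2^{d-1}}\int_{|{\bf y}|<1}d^{d-1}y\,(1-{\bf y}^2)\,f\big(\tau\sqrt{1-{\bf y}^2}\big).
\end{equation}
At fixed $t>0$, apart from isolated times where a few-particle amplitude may vanish, Eq.~(\ref{fixedt}) gives
\begin{equation}
Q^{(d)}\approx\frac{d\,\Omega_{d-1}}{2^{d-1}(d+1)}\,k_F^{d+1}\ln k_F\;\propto\;N^{1+1/d}\ln N,
\end{equation}
where $\Omega_{d-1}$ is the volume of the unit ball in $d-1$ dimensions.

\section{Summary and conclusions}
\label{conclu}

We have established the particle-number exponents of the first two cumulants of the work, $1+2\theta/d$ and $1+(4\theta-1)/d$, for free and interacting Fermi gases in power-law traps. They follow from sum rules and energy estimates, without an expansion in the coupling. For the harmonically trapped Gaudin-Yang gas, the amplitudes also coincide with the free ones at any fixed coupling.

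For the release from hard walls, we have obtained the scaling function (\ref{fexpl}), its transition at $E_Ft=N$, and the fixed-time expansion (\ref{fixedt}), together with their extension to cubic boxes. The one-dimensional echo results also hold for impenetrable bosons, by the Bose-Fermi mapping~\cite{Girardeau}.

Two statements involve an average. With interactions, we have not excluded a larger work variance on a small set of trap sizes. Similarly, Eq.~(\ref{L1}) does not exclude narrow dips of the echo at exceptional values of $\tau$. The corresponding lower bounds, Eqs.~(\ref{lower}) and (\ref{liminf}), are pointwise. Attractive gases in $d\ge2$ are not covered by our estimates.

\appendix

\section{Ground-state estimates}
\label{apriori}

\subsection{Bounds on the interaction}

In case (a), with $w(0)>0$, we have
\begin{equation}
\sum_{i<j}\Theta(r_0-|{\bf x}_i-{\bf x}_j|)\le Cr_0^2\,(T+U),
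\label{pairs}
\end{equation}
where $\Theta$ is the step function. To prove it, scale to $r_0=1$ and divide space into cubes of side $2d$ with Neumann conditions, dropping the interactions between cubes. The lowest energy of $n\ge2$ particles in a cube is positive, even without antisymmetry. For large $n$ it is at least $cn^2$, because $w\ge c$ near the origin and a fixed fraction of the pairs must be close. It is thus at least $cn(n-1)$ for all $n$. A pair at distance less than $1$ shares a cube for at least half of the translations of the grid. Averaging over these gives Eq.~(\ref{pairs}).

In case (b), for every $\epsilon>0$,
\begin{equation}
\sum_{i,j}\delta(x_i^\uparrow-x_j^\downarrow)\le\epsilon T+CN/\epsilon .
\label{deltab}
\end{equation}
By scaling we may take $\epsilon=1$. Consider a unit interval $J$ containing $n$ particles, with Neumann kinetic energy $T_J$. For $y\in J$ and $\alpha>0$, one has $|\psi(y)|^2\le\frac\alpha2\|\psi'\|^2+(1+2/\alpha)\|\psi\|^2$. A delta potential binds at most one state, so the Pauli principle gives
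\begin{equation}
\sum_i\delta(x_i^\uparrow-y)\le\alpha T_J+1+2/\alpha .
\end{equation}
We take $\alpha=1/(2n)$ and sum over the positions $y$ of the down spins in $J$. The result is at most $T_J/2+5n^2$. Since $T_J\ge c(n-2)^3$, this is at most $T_J+Cn$. Summing over intervals proves Eq.~(\ref{deltab}). In particular, $U\ge-T/2-CN$ in all cases.

\subsection{Energies}

Adding one particle to a ground state $\Phi$ with fewer than $N$ particles costs at most $C\varepsilon$. Indeed, let $\varrho=1/k_F$. Averaging over $|{\bf y}|\le6L$, we find a point ${\bf y}$ such that the mean number of particles within distance $3\varrho$ of it is at most $N(\varrho/2L)^d\le1/2$.

Let $\chi_0({\bf x})$ vanish for $|{\bf x}-{\bf y}|\le2\varrho$, equal $1$ for $|{\bf x}-{\bf y}|\ge3\varrho$, and interpolate linearly. The state $\prod_i\chi_0({\bf x}_i)\Phi$ has squared norm at least $1/2$. By Eq.~(\ref{gsr}), its energy exceeds that of $\Phi$ by at most $k_F^2/2$. A new particle confined to $|{\bf x}-{\bf y}|<\varrho$ neither overlaps nor interacts with the others, and it costs $C(k_F^2+L^p)$. This proves the claim.

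It follows that $E\le CN\varepsilon$. Together with Eqs.~(\ref{pairs}) and (\ref{deltab}), this gives the upper bounds on $\bar T$, $|\bar U|$, $\bar X$ and ${\cal K}$ in Eq.~(\ref{apr}).

For the lower bound on $\bar X$, Weyl's law for the one-particle levels and the Pauli principle give $T+\lambda X\ge c\lambda^{1-\theta}N\varepsilon$ for all $\lambda>0$. Since $\bar T\le CN\varepsilon$, a large constant $\lambda$ yields $\bar X\ge cN\varepsilon$.

\subsection{Moments of the density}

We use an Agmon-type estimate~\cite{Agmon}. Let $H_-$, $T_-$ and $E_-$ refer to the gas without particle $1$, so that $E\le E_-+C\varepsilon$. On functions with the required antisymmetry in the other particles,
\begin{equation}
H\ge E_-+|{\bf x}_1|^p/p-C\varepsilon .
\label{remove}
\end{equation}
For repulsive interactions this is immediate. For $g<0$, the single bound state of a delta well gives $g\sum_j\delta(x_1-x_j)\ge-T_-/N-Ng^2/2$, where $j$ runs over the opposite component. Furthermore, Eq.~(\ref{deltab}) gives $H_--T_-/N\ge(1-2/N)E_--C\ge E_--C\varepsilon$. Since $N\le\varepsilon$ for $d=1$ and $p\ge2$, Eq.~(\ref{remove}) follows.

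We now apply Eq.~(\ref{gsr}) to $\chi=\min[(1+{\bf x}_1^2)^{m/2},\chi_{\max}]$, for which $|\nabla\chi|\le m\chi$. The identity holds although $\chi$ is not symmetric, because $H$ commutes with permutations. We obtain
\begin{equation}
\big\langle\chi^2\,(|{\bf x}_1|^p/p-C_mL^p)\big\rangle\le0 .
\end{equation}
The factor in parentheses exceeds $L^p$ outside a ball of radius proportional to $L$. The contribution to $\langle\chi^2\rangle$ from outside this ball is therefore at most $C_m$ times that from inside, which is $O(L^{2m})$. Letting $\chi_{\max}\to\infty$ and summing over the particles completes the proof of Eq.~(\ref{apr}).

\section{Construction of the contour}
\label{contour}

The contour is a curve of the type introduced by Gonchar and Rakhmanov for complex weights~\cite{GR}. We construct it directly.

\subsection{The effective potential}

Fix $\tau\ne1$, and let $\sigma=i\tau$ and $b=\sqrt{1-u^2}$, so that $\sigma b^2=2u$. For $\tau<1$, $b$ is real, larger than $1$, and increases with $\tau$. For $\tau>1$, both $b^2$ and $b$ lie in ${\cal D}$.

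Let $R(z)=\sqrt{z^2-b^2}$. We take $R\approx z$ at infinity, $R$ in the closed first quadrant on the positive real axis, and $R(-iy)=-i\sqrt{y^2+b^2}$ for $y>0$. In ${\cal D}$ we define
\begin{equation}
\Lambda(z)=\int_1^\infty\frac{2aR(z)\,da}{(a^2-z^2)R(a)}=\ln\frac{u+R}{u-R},\qquad
\phi(z)=\int_b^z(2\sigma R+\Lambda)\,dz' .
\label{phidef}
\end{equation}
Turning the path of $a^2$ upwards shows that $\Lambda/R$ is analytic on the closed quadrant, apart from a logarithmic singularity at $z=1$. At $z=b$ we have $\phi'/R=2\sigma+2/u\ne0$. The function $\phi$ changes sign with $R$. Using $u^2-R^2=1-z^2$ and $u^2z^2-R^2=b^2(1-z^2)$, one verifies by differentiation that
\begin{equation}
\phi=\sigma zR+z\Lambda-\ln\frac{uz+R}{uz-R},\qquad \partial_\sigma\phi=zR .
\label{phiclosed}
\end{equation}
Let $h={\rm Re}\,\phi$. Then $h(0)=0$, and $h$ has the following properties.

(i) For real $x>0$, $h$ vanishes as $\tau\to0$ and $\partial_\tau h=-x\,{\rm Im}\,R$. Hence $h(x)<0$ for all $x>0$ if $\tau>1$. If $\tau<1$, then $h<0$ on $(0,b)$ and $h=0$ on $[b,\infty)$.

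(ii) On the negative imaginary axis $h<0$. Indeed, $\partial_yh(-iy)=2\tau\,{\rm Re}\,R+{\rm Im}\,\Lambda$, and ${\rm Re}\,R\le0$. The ratio $R(-iy)/R(a)$ has argument in $(-5\pi/4,-\pi/2]$. Its square, $1-(a^2+y^2)/(a^2-b^2)$, lies in the closed upper half-plane. The ratio is thus in the closed third quadrant, and Eq.~(\ref{phidef}) gives ${\rm Im}\,\Lambda<0$.

(iii) At infinity $\phi'=2i\tau z-i\pi+O(z^{-2})$. On the arc $z=\varrho e^{-i\vartheta}$, $0\le\vartheta\le\pi/2$, we get $h=\tau\varrho^2\sin2\vartheta+O(\varrho)$ and $\partial_\vartheta h=2\tau\varrho^2\cos2\vartheta+O(\varrho)$. By (i) and (ii), for large $\varrho$ the function $h$ has exactly two zeros on this arc, and is positive between them. We call them $z_1$, near or on the real axis, and $z_2$.

\subsection{Zero lines}

In the quarter disc of radius $\varrho$, the zero set of $h$ is a finite graph of analytic arcs. Three arcs leave $b$, because $\phi\propto(z-b)^{3/2}$ there. At every other interior point an even number of arcs meet. The graph has no cycles, because $|h|$ is single valued and subharmonic. Each arc leaving $b$ into ${\cal D}$ can thus be continued up to the boundary.

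If $\tau>1$, the only boundary zeros are $0$, $z_1$ and $z_2$. The three lines from $b$ cannot meet again, so one ends at each of these points.

If $\tau<1$, one line is the segment $[b,\varrho]$, and a second one enters ${\cal D}$. It cannot return to the segment, so it ends at $0$ or $z_2$. Suppose it ended at $z_2$. By the maximum principle, $h$ would be nonnegative in the region between this line, the segment and the circle. But $h(x-i\delta)\approx\delta\,{\rm Im}\,\phi'(x)<0$ for $x$ just above $b$, since $2\sigma+2/u=2i(\tau-1/|u|)$ and $\tau|u|<1$. The line therefore ends at $0$.

In both cases a zero line $\gamma$ joins $0$ to $b$ through ${\cal D}$. We cut $R$ along $\gamma\cup-\gamma$, which agrees with the choices made above. The contour ${\cal C}$ follows $\gamma$, then the zero line from $b$ to $z_1$, then the circle up to $\arg z=-\pi/4$, and finally this ray. By construction, $h=0$ on $\gamma$ and $h\ge0$ on ${\cal C}$.

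\subsection{The minimal energy}

Since $V'=2\sigma z+\int_1^\infty2z\,da/(a^2-z^2)$, we have
\begin{equation}
\omega(z)\equiv\frac{V'-\phi'}{2}=\sigma(z-R)+\int_1^\infty\frac{zR(a)-aR(z)}{(a^2-z^2)R(a)}\,da=\sigma(z-R)+\ln\frac{1+z}{u+R}.
\end{equation}
The integrand is regular at $z=\pm a$. Thus $\omega$ is odd, bounded, and analytic off $\gamma\cup-\gamma$. At infinity,
\begin{equation}
\omega(z)=\frac1z+\frac{m_2}{z^3}+\dots,\qquad m_2=\frac13-\frac u4-\frac{u^3}{12}.
\end{equation}
It follows that $\omega(z)=\int d\mu_0(y)/(z-y)$, where $d\mu_0=(\omega_--\omega_+)\,dy/2\pi i=\phi'_+\,dy/2\pi i$ on the cut. This measure is even and has total mass one. It is real, because $h=0$ on $\gamma$. We shall not need its positivity.

Let $P(z)=\int\ln|z-y|\,d\mu_0(y)$. Integrating $V'-2\omega=\phi'$ and using continuity across $\gamma$, we get ${\rm Re}V-2P=h+h_0$ on the closed quadrant, with a constant $h_0$. For any compactly supported even probability measure $\mu$ of finite energy on ${\cal C}\cup-{\cal C}$,
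\begin{equation}
I(\mu)-I(\mu_0)=\int h\,d\mu-\iint\ln|z-z'|\,d(\mu-\mu_0)\,d(\mu-\mu_0)\ge0 .
\end{equation}
Here we used that a real neutral charge distribution has nonnegative logarithmic energy (Ref.~\cite{ST}, Lemma I.1.8).

It remains to compute $2I(\mu_0)=h_0+\int{\rm Re}V\,d\mu_0$. We write $V=zV'-\sigma z^2+\ln(1-z^2)$. Since $V'=\omega_++\omega_-$ on the cut,
\begin{equation}
\int zV'\,d\mu_0=\frac1{2\pi i}\oint z\,\omega^2\,dz=1 .
\end{equation}
Moreover $\int z^2d\mu_0=m_2$, and $\int\ln|1-z^2|\,d\mu_0=2P(1)={\rm Re}V(1)-h(1)-h_0$. Finally, $V(1)=2\ln2+\sigma$, and Eq.~(\ref{phiclosed}) gives $h(1)={\rm Re}(\sigma u+\ln b^2)$. Collecting terms,
\begin{equation}
I(\mu_0)=\frac12+\ln2+\frac12\,{\rm Re}\big[\sigma(1-u-m_2)-\ln(1-u^2)\big]=\frac12+\ln2+f(\tau).
\end{equation}
This proves Eq.~(\ref{Imin}).

\section{The Laguerre average}
\label{laguerre}

We have $r(x)=\prod_k[(1-x/k^2)\,e^{x/k^2}]^2$, with $k=M+2,M+4,\dots$. Since $\zeta_1\le1/(2M)$ and $|\lambda|\ge t/2$,
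\begin{equation}
|r(y/\lambda)|\le e^{4\zeta_1y/|\lambda|}\le e^{y/4}\qquad{\rm for}\ \ Mt\ge16 .
\end{equation}
By dominated convergence, the average in Eq.~(\ref{lag}) tends to $1$ as $t\to\infty$ at fixed $M$.

Now let $M\to\infty$ with $t\ge t_0$, and fix a large constant $D$. For $y\le DM$,
\begin{equation}
\ln r(y/\lambda)=-\zeta_2\,\frac{y^2}{\lambda^2}\,[1+O(M^{-1})]=\frac{2y^2}{3M^3t^2}\,[1+O(M^{-1})].
\end{equation}
The sum of these terms over all $y_j\le DM$ is uniformly bounded. By the Marchenko-Pastur law~\cite{Forrester}, the corresponding sum of $y_j^2/n^3$ tends to $2$ in probability. Since $n\approx M/2$, the sum of the logarithms tends to $1/(6t^2)$.

It remains to discard the configurations with some $y_j>DM$. Let $\psi(y)=e^{y/4}\,\Theta(y-DM)$. Both their probability and their contribution to the average are bounded by a constant times
\begin{equation}
\Big\langle\prod_j[1+\psi(y_j)]\Big\rangle_{\rm L}-1\le\exp\Big(\int\psi\rho_1\,dy\Big)-1 .
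\label{tail}
\end{equation}
Here we applied Hadamard's inequality to the determinantal correlation functions, and the one-point density is
\begin{equation}
\rho_1(y)=y^ae^{-y}\sum_{k<n}\frac{k!\,L_k^{(a)}(y)^2}{\Gamma(k+a+1)},\qquad a=\nu-\tfrac12 .
\end{equation}
The generating function of the Laguerre polynomials, evaluated at $1/5$, gives $|L_k^{(a)}(y)|\le L_k^{(a)}(-y)\le2\cdot5^ke^{y/4}$. Hence $\rho_1\le C^ny^ae^{-y/2}$, and the bound (\ref{tail}) tends to zero for large enough $D$. The average in Eq.~(\ref{lag}) is therefore $e^{1/(6t^2)}+o(1)$, uniformly in $t\ge t_0$.

\end{document}
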